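\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\cL{{\mathcal L}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\fu{{\mathfrak u}}
\def\e{{\mathbf e}}
\def\all{{\mathrm{all}}}
\def\Tors{\operatorname{Tors}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[T-Duality for Singular Torus Fibrations]{A T-Duality Isomorphism for\\ Singular Torus Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend topological T-duality to torus fibrations with semistable singular fibres, in every dimension. For each H-flux with at most one leg along the fibres we construct a dual fibration, in which flux and Euler vector are exchanged, and we prove that the two twisted K-theories are isomorphic over the integers. In particular $K^0(X)\cong K^1(\hat X)$ for the topological mirror pairs of threefolds built from Gross's local models over a trivalent graph. The proof replaces the singular fibration by a continuous family of abelian Lie groups over a larger base, where crossed products can be used.
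\end{abstract}

\maketitle

% ==========================================================================
\section{Introduction}

On a second countable locally compact Hausdorff space $X$, a class $H\in H^3(X,\Z)$ determines a stable continuous trace C*-algebra, whose K-theory is the twisted K-theory $K^*(X,H)$ \cite{Ros89}. Suppose that $X\to B$ is a principal $\T^n$-bundle, and that the action of $\R^n$ on $X$ lifts to this algebra with trivial Mackey obstruction. The crossed product then has continuous trace, its spectrum $\hat X$ is another principal bundle over $B$, and Connes' Thom isomorphism gives
\begin{equation}\label{Tdual}
K^*(X,H)\cong K^{*+n}(\hat X,\hat H).
\end{equation}
This is topological T-duality \cite{RaeRos88,BEM04,MatRos06}. Lifts of the action are classified by the equivariant Brauer group. Bouwknegt, Carey and Ratnam \cite{BCR} computed that group from a \v Cech complex on $B$ whose differential contains the Euler vector of the bundle, and so reduced the flux to data on the base.

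The main geometric application of T-duality lies outside this framework. According to Strominger, Yau and Zaslow \cite{SYZ}, mirror Calabi--Yau manifolds carry dual torus fibrations, and these normally have singular fibres. Gross \cite{Gro01} constructed such dual fibrations topologically in complex dimension three. One therefore wants (\ref{Tdual}) in the presence of singular fibres.

Several special cases are understood. Baraglia \cite{Bar15} allowed monodromy, but no singular fibres. Mathai and Wu \cite{MatWu12} allowed fixed points of a globally defined circle action. For some holomorphic fibrations the Poincar\'e bundle extends to a coherent sheaf over the singular fibres \cite{BriMac02,Ari13}, but that method is unavailable when $n$ is odd. For threefolds without flux, the isomorphism of groups follows from a case by case computation for toric hypersurfaces \cite{BatKre06}, and was proved for some flat examples by Treumann \cite{Tre19}. Treumann records the general statement as an open problem, identifies the singular fibres as the main obstacle, and asks in particular about Gross's fibrations \cite[Sects 1 and 3.3]{Tre19}.

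We prove (\ref{Tdual}), with flux, for a class of singular fibrations of arbitrary dimension. The new step is to trade each singular fibre for a family of abelian Lie groups, indexed by auxiliary real parameters. The trade does not change K-theory, and the resulting space has a fibrewise transitive action of a vector bundle with continuously varying stabilisers. Crossed products with such stabilisers were studied by Williams \cite{Wil81} and by Raeburn and Williams \cite{RaeWil88}. A related idea appears in \cite[Sect 3.3]{Tre19}, where the large volume and large complex structure limits of a mirror pair are described by dual diagrams of abelian groups.

Section 2 collects the facts we need about K-theory and crossed products. The fibrations are constructed in Section 3, and their fluxes and duals in Section 4. Section 5 proves T-duality for continuous families of groups, Section 6 passes from a singular fibration to such a family, and Section 7 completes the proofs.

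\subsection{The main theorem}

For a map $f:X\to B$, let $\mathcal F^2H^3(X,\Z)$ denote the second step of the Leray filtration. It consists of the classes with at most one leg along the fibres. Such a class has a \emph{leading term} in $H^2(B,R^1f_*\Z)$, defined modulo the image of a differential. The result we wish to extend is the following.

\begin{theorem}[\cite{BRS06}]
A principal $\T^n$-bundle $X\to B$ with flux $H$ has a T-dual principal bundle if and only if $H\in\mathcal F^2H^3(X,\Z)$. The Euler vector of each bundle is a leading term of the flux on the other, and \emph{(\ref{Tdual})} holds.
\end{theorem}

Consider the simplest singular fibre, a $2$-torus with one circle pinched to a point. The group $\R^2$ acts on it, but the singular point is fixed. That point contributes a whole plane to the spectrum of the crossed product, so the crossed product does not produce the dual fibre. We use instead the family $\R^2/N_t$, $t\in\R$, where
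\[
N_t=\R\times\Z\quad(t<0),\qquad N_0=\R\times 0,\qquad N_t=\Z\times 0\quad(t>0).
\]
Its members are a circle, a line and a cylinder. Its total space has the same K-theory as the product of the pinched torus with $\R$. The annihilators $N_t^\perp$ form a family of the same kind, with $t$ reversed and the coordinates exchanged. The proof consists of making this replacement globally.

Let $B$ be a closed connected triangulated manifold, let $\Delta$ be a subcomplex of codimension at least two, and let $\Lambda$ be an oriented local system of lattices of rank $n$ on $B_0=B\setminus\Delta$, with dual $\hat\Lambda$. We assume that $\Lambda$ is \emph{semistable}, which is a unipotence condition on its local monodromy (Definition \ref{semistable}). Then $\Lambda\otimes\R$ extends to a vector bundle $E$ on $B$, and $\Lambda$ extends to a sheaf $\cL$. A \emph{semistable torus fibration} with lattice $\Lambda$ (Definition \ref{fibration}) compactifies a torus bundle over $B_0$ by inserting products of pinched tori. It has an Euler vector in $H^2(B,\cL)$, and every class occurs. We write $W_3(E)$ for the third integral Stiefel--Whitney class, and take K-theory with compact supports.

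\begin{theorem}\label{main}
Let $f:X\to B$ be a semistable torus fibration with lattice $\Lambda$, and let $H\in\mathcal F^2H^3(X,\Z)$. Then there are a semistable torus fibration $\hat f:\hat X\to B$ with lattice $\hat\Lambda$ and a class $\hat H\in\mathcal F^2H^3(\hat X,\Z)$ with the following properties.
\begin{itemize}
\item[(1)] The Euler vector of each fibration is a leading term of the flux on the other, and repeating the construction returns $(X,H)$.
\item[(2)] For every open set $U\subset B$ there is an isomorphism, natural in $U$,
\[
K^*(f^{-1}U,H)\cong K^{*+n}\big(\hat f^{-1}U,\ \hat H+\hat f^*W_3(E)\big).
\]
\item[(3)] For $U\subset B_0$ this is, up to sign, the usual T-duality isomorphism given by the crossed product with $\Lambda\otimes\R$.
\end{itemize}
\end{theorem}

The class $W_3(E)$ vanishes if $H^3(B,\Z)$ has no $2$-torsion, for instance if $B$ is a sphere or an oriented $3$-manifold. The theorem applies in all dimensions to the simple singularities of Gross and Siebert whose monodromy simplices are standard (Example \ref{GS}). In dimension three it has the following consequence.

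\begin{cor}\label{threefolds}
Let $X$ and $\hat X$ be dual $\T^3$-fibrations with section over a closed oriented $3$-manifold, compactified over a trivalent graph by Gross's local models as in Example \ref{Gross}. Then
\[
K^0(X)\cong K^1(\hat X),\qquad K^1(X)\cong K^0(\hat X).
\]
If $H_1(X,\Z)=H_1(\hat X,\Z)=0$, then the topological Brauer groups $\Tors H^3(X,\Z)$ and $\Tors H^3(\hat X,\Z)$ are Pontryagin dual.
\end{cor}

Turning on a flux on $X$ changes the Euler vector of $\hat X$, and in general its topology. Mirror symmetry of this kind was proposed on physical grounds; see \cite{Tom05}.

% ==========================================================================
\section{Preliminaries}

All spaces are second countable, locally compact, Hausdorff and of finite covering dimension. The spaces we construct map to a manifold with fibres of bounded dimension, so the last condition will be automatic. We put $\e(x)=e^{2\pi ix}$, and write $\cR$ and $\cS$ for the sheaves of continuous $\R$-valued and $\T$-valued functions. \v Cech cochains are normalised and are taken on finite open covers.

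\subsection{Twisted K-Theory}

Let $\{Y_\alpha\}$ be an open cover of $Y$, and let $g$ be an $\cS$-valued $2$-cocycle. Following \cite{RaeTay85}, let $CT(Y,g)$ be the C*-algebra of matrices with entries $a_{\alpha\beta}\in C_0(Y_\alpha\cap Y_\beta)$ and operations
\[
(ab)_{\alpha\gamma}=\sum_\beta a_{\alpha\beta}b_{\beta\gamma}g_{\alpha\beta\gamma},\qquad
(a^*)_{\alpha\beta}=\overline{a_{\beta\alpha}g_{\alpha\beta\alpha}}.
\]
Its K-theory is $K^*(Y,g)$, the K-theory twisted by $[g]\in H^2(Y,\cS)=H^3(Y,\Z)$. It is covariant for open embeddings and contravariant for proper maps. We use the same letter for $g$ and for its pullbacks.

\begin{lemma}\label{fibrewise}
Let $Y_1\to Y_2$ be an open embedding or a proper map of spaces over $Z$. Suppose that it induces an isomorphism on $H_c^*(\,\cdot\,,\Z)$ on the fibre over each point of $Z$. Then it induces an isomorphism on K-theory, for every twist on $Y_2$ and over every open subset of $Z$.
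\end{lemma}

\begin{proof}
By proper base change it induces an isomorphism between the higher direct images of $\Z$ with proper supports. The Leray spectral sequence gives an isomorphism on $H^*_c(\,\cdot\,,\Z)$. Now apply the twisted Atiyah--Hirzebruch spectral sequence, which converges because the dimensions are finite.
\end{proof}

\subsection{Actions of Vector Bundles}

We need the standard version of Connes' theorem for families.

\begin{lemma}\label{Thom}
Let $E\to Z$ be an oriented vector bundle of rank $n$, acting continuously on a separable $C_0(Z)$-algebra $D$. Then $K_*(D\rtimes E)$ is naturally isomorphic to the K-theory of $D$ in degree $*+n$, twisted by $W_3(E)$.
\end{lemma}

\begin{proof}
Rescaling the action by $\theta\in[0,1]$ gives an action on $C([0,1],D)$. The kernels of evaluation at $0$ and at $1$ are cones. Their crossed products have zero K-theory over any open set on which $E$ is trivial, by \cite{Con81}. Finitely many such sets cover $Z$, so the same holds over $Z$ by Mayer--Vietoris. Hence $D\rtimes E$ has the K-theory of the crossed product by the trivial action, which is $D\otimes_{C_0(Z)}C_0(E^*)$. The twisted Thom isomorphism (see \cite{CarWan08}) finishes the proof.
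\end{proof}

\subsection{Continuous Families of Subgroups}\label{families}

A family of closed subgroups $N_z\subset E_z$ is \emph{continuous} if their union $N$ is closed in $E$ and if, whenever $z_\nu\to z$, each element of $N_z$ is a limit of elements of the $N_{z_\nu}$. We use the following facts about such a family; see \cite{Wil81,RaeWil88} and \cite[Sect 3]{MRW96}. The fibrewise quotient $E/N$ is locally compact Hausdorff, and $E\to E/N$ is open. The annihilators $N_z^\perp=\{\chi\in E_z^*:\pair{\chi}{N_z}\subset\Z\}$ form a continuous family. The group bundle $N$ has a Haar system, and the fibrewise Fourier transform is an isomorphism
\begin{equation}\label{Fourier}
C^*(N)\cong C_0(E^*/N^\perp).
\end{equation}

% ==========================================================================
\section{Semistable Torus Fibrations}

\subsection{Local Systems}

Let $B$, $\Delta$ and $\Lambda$ be as in the introduction, and let $\iota:B_0\to B$ be the inclusion. The stalk of $\iota_*\Lambda$ at $b$ is the subgroup of a nearby fibre of $\Lambda$ that is fixed by the local monodromy at $b$.

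\begin{defn}\label{semistable}
Suppose given a compact metrisable space $\tilde\Delta$ and a locally injective continuous surjection $\tilde\Delta\to\Delta$. The finitely many points over $b$ are the \emph{branches} at $b$. Suppose also given, for each branch $a$ at $b$, nonzero subgroups $M_a\subset(\iota_*\Lambda)_b$ and $\hat M_a\subset(\iota_*\hat\Lambda)_b$, with real spans $V_a$ and $\hat V_a$. We call $\Lambda$, with these data, \emph{semistable} if the following hold at each $b$.
\begin{itemize}
\item[(S1)] A nearby fibre of $\Lambda$ has a basis containing pairwise disjoint subsets $P_a,Q_a$, one pair for each branch at $b$, such that $P_a$ generates $M_a$ and the dual basis vectors corresponding to $Q_a$ generate $\hat M_a$.
\item[(S2)] The local monodromy at $b$ lies in $1+\fu_b$, where $\fu_b=\sum_aV_a\otimes\hat V_a$.
\item[(S3)] For $a'$ near $a$ we have $M_{a'}\subset M_a$ and $\hat M_{a'}\subset\hat M_a$, and only finitely many such subgroups occur.
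\end{itemize}
\end{defn}

The definition is symmetric in $\Lambda$ and $\hat\Lambda$. One should think of $M_a$ as the group of vanishing cycles of the branch $a$.

For a set $S$ of branches at $b$ put $V_S=\sum_{a\in S}V_a$, and write $V_b$ for the sum over all branches. Define $\hat V_S$ and $\hat V_b$ likewise. By (S1), $V_b$ is annihilated by $\hat V_b$. So products in $\fu_b$ vanish, and $1+\fu_b$ is a vector group. If $b'$ is near $b$, each branch at $b'$ is near exactly one branch at $b$, and distinct branches are near distinct branches. We write $S|_{b'}$ for the set of those near $S$.

Let $U$ be a small neighbourhood of $b$. A frame of $\Lambda\otimes\R$ over $U\setminus\Delta$ is \emph{adapted at $b$} if it is locally obtained from a basis of $\Lambda$ by applying a continuous function with values in $1+\fu_b$.

\begin{lemma}\label{charts}
The bundle $\Lambda\otimes\R$ extends to an oriented vector bundle $E$ on $B$ that has, near each point $b$, a frame adapted at $b$.
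\end{lemma}

\begin{proof}
The sets $B_k=\{b:\dim\fu_b\le k\}$ are open by (S3). Suppose that $E$ has been constructed over $B_{k-1}$, and put $C=B_k\setminus B_{k-1}$. Let $U$ be a small neighbourhood of $b\in C$. Then $\fu_{b'}\subset\fu_b$ for $b'\in U$, with equality on $C$.

By (S2), the orbit of a basis of $\Lambda$ under $1+\fu_b$ defines a principal bundle of frames over $U\setminus\Delta$. The frames adapted at points of $U\setminus C$ extend it to a principal bundle of frames of $E$ over $U\setminus C$. This bundle has a section, since its group is contractible. Declaring the section to be a frame over $U$ extends $E$, and the frame is adapted at every point of $U\cap C$.

Two sections differ by a continuous map $U\setminus C\to\fu_b$. They give the same extension exactly when this map extends continuously to $U$. The local extensions therefore form a torsor under a sheaf of $\cR$-modules on $B_k$. Such a sheaf is fine, so there is a global extension. The orientation extends because small sets $U\setminus\Delta$ are connected.
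\end{proof}

Fix $E$, and use $E^*$ for $\hat\Lambda$. A frame of $E$ adapted at $b$ will be called a \emph{chart at $b$}; we take its domain small enough for (S3) to apply. A chart identifies the nearby fibres of $E$ with $E_b$, and the elements of $M_a$ and $\hat M_a$ are constant in it. The frame spans a lattice $\Lambda_b\subset E_b$, which is well defined up to the action of $1+\fu_b$. A chart at a nearby point $b'$ is also adapted at $b$. Hence, in a chart at $b$,
\begin{equation}\label{nearby}
\Lambda_{b'}=(1+u)\Lambda_b\quad\mbox{for some }u\in\fu_b.
\end{equation}

Let $\cL\subset\iota_*\Lambda$ be the sheaf with stalks $\Lambda_b\cap\hat V_b^\perp$. Its sections are continuous sections of $E$, and a germ at $b$ is constant in a chart at $b$. Define $\hat\cL$ dually. In the examples below $\cL=\iota_*\Lambda$.

\begin{lemma}\label{generators}
There are nonempty compact sets $K_1,\dots,K_k\subset\tilde\Delta$, open sets $U_i\subset B$ containing their images, and sections $v_i$ of $\cL$ over $U_i$, such that each $V_a$ is spanned by the $v_i$ with $a\in K_i$. There are similar data $\hat K_j,\hat U_j,w_j$, $1\le j\le l$, for $\hat\Lambda$. They can be chosen so that $\pair{w_j}{v_i}=0$ on $U_i\cap\hat U_j$.
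\end{lemma}

\begin{proof}
Each branch $a$ has a compact neighbourhood $K$ on which (S3) holds, and whose image lies in a small connected open set where the elements of $M_a$ are sections of $\cL$. Choose finitely many $v\in M_a$ that include a basis of $V_{a'}$ for each $a'\in K$. To each $v$ attach the set $\{a'\in K:v\in V_{a'}\}$, which is closed by (S3). Finitely many sets $K$ cover $\tilde\Delta$, and this gives the first assertion.

Fix beforehand a finite cover of $B$ by charts, and take all the open sets of diameter less than half its Lebesgue number. If $U_i$ meets $\hat U_j$, both lie in a chart at some point $b$. There $v_i\in V_b$ and $w_j\in\hat V_b$, so they pair to zero.
\end{proof}

\subsection{Compactification}

Let $S$ and $T$ be sets of branches at $b$ whose union is the set of all branches. Put
\[
N_b(S,T)=(\Lambda_b\cap\hat V_T^\perp)+V_S\subset E_b.
\]
This closed subgroup does not depend on the choice of $\Lambda_b$, because $\fu_b$ maps $\hat V_T^\perp$ into $V_S$. The quotient $E_b/N_b(S,T)$ is obtained from a torus by collapsing the subtori $\T_a=V_a/M_a$ for $a\in S$, and unrolling the directions dual to $\hat V_a$ for $a\in T$. Using the basis in (S1), one sees that
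\begin{equation}\label{annihilator}
N_b(S,T)^\perp=\hat N_b(T,S),
\end{equation}
where the right side is defined in the same way from $\hat\Lambda$.

We now introduce the Euler vector. Let $\cL_\cR$ be the fine sheaf of those sections of $E$ that are locally linear combinations of sections of $\cL$ with continuous coefficients. Fix an open cover $\{W_\alpha\}$ of $B$ and a $1$-cochain $s$ in $\cL_\cR$ such that $F=\check\partial s$ takes values in $\cL$. Every class in $H^2(B,\cL)$ is represented by such an $F$. Since $\cL_b\subset N_b(S,T)$, we may put
\[
G_b(S,T)=\big\{(x_\alpha)_{W_\alpha\ni b}:\ x_\alpha\in E_b/N_b(S,T),\ x_\alpha=x_\beta+s_{\alpha\beta}(b)\big\}.
\]
In local arguments we fix $\alpha$, and a \emph{representative} of $x$ means a lift of $x_\alpha$ to $E_b$. There are projections $G_b(S,T)\to G_b(S',T')$ whenever $S\subset S'$ and $T\supset T'$.

\begin{defn}\label{approach}
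Let $b_\nu\to b$ be a net, and let $x_\nu\in G_{b_\nu}(S_\nu,T_\nu)$, where $S_\nu\subset S|_{b_\nu}$ and $T_\nu\subset T|_{b_\nu}$. We say that $x_\nu$ \emph{approaches} $x\in G_b(S,T)$ if there are representatives $\xi_\nu$ and $\xi$ such that $\xi_\nu\to\xi$ modulo $V_S$ in a chart at $b$.
\end{defn}

This notion is independent of $\alpha$ and of the chart. In the situation of the definition, (\ref{nearby}) gives
\begin{equation}\label{congruent}
N_b(S,T)\subset N_{b_\nu}(S_\nu,T_\nu)+V_S,
\end{equation}
so any representative $\xi$ of $x$ may be used.

Let $A$ be the union of the tori $A_b=G_b(\all,\emptyset)$, whose character groups are the stalks $\hat\cL_b$. Give $A$ the coarsest topology for which the projection to $B$ and the local functions $\e\pair{w}{x_\alpha}$, with $w$ a section of $\hat\cL$, are continuous. By (\ref{nearby}), $\Lambda_{b'}+V_b=\Lambda_b+V_b$ in a chart at $b$. Hence a net converges in $A$ exactly when it approaches its limit, and every net has a convergent subnet. Countably many of the functions suffice, so $A$ is compact and metrisable.

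The space $A$ collapses the vanishing tori at every point of a singular fibre. We shall restore them over an open set. For a set $T$ of branches at $b$, the \emph{core} of $T$ is the image of $\hat V_T^\perp$ in $A_b$. It is independent of $\alpha$, since $s_{\alpha\beta}(b)\in\hat V_b^\perp$.

\begin{defn}
A \emph{system of tubes} is an open set $I\subset\tilde\Delta\times_BA$, with fibres $I_a\subset A_b$, that has the following property. For every set $T$ of branches at a point, $I_T=\bigcap_{a\in T}I_a$ contains the core of $T$, and the inclusion is a homotopy equivalence.
\end{defn}

Tubes exist. With the notation of Lemma \ref{generators}, let $I_a$ be the image of
\[
\{\xi\in E_b:\ |\pair{w_j}{\xi}|<1/2\mbox{ whenever }a\in\hat K_j\}.
\]
Then $I$ is open because the $\hat K_j$ are closed, and $I_T$ is the product of the core with convex sets.

Fix any system of tubes. A point of $G_b(S,T)$ is \emph{principal} if, for each $a\in T$, a representative can be joined to $\hat V_a^\perp$ by a path in $E_b$ that lies over $I_a$. The condition does not depend on the representative or on $\alpha$, and it is preserved by projections.

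\begin{lemma}\label{principal}
\emph{(i)} The principal points of $G_b(S,T)$ form an open set, which is a bundle over $I_T$ with fibre $\prod_{a\notin S}\T_a$. Its inclusion in $G_b(S,T)$ is a homotopy equivalence.

\emph{(ii)} If $x_\nu$ approaches a principal point, then $x_\nu$ is eventually principal.
\end{lemma}

\begin{proof}
(i) The covering $G_b(\all,\{a\})\to A_b$ is trivial over the core of $\{a\}$, and hence over $I_a$. Exactly one sheet over $I_a$ meets the image of $\hat V_a^\perp$. Taking fibre products, we see that the principal points of $G_b(\all,T)$ form one sheet over $I_T$. This sheet contains the image of $\hat V_T^\perp$, which is a copy of the core and a deformation retract of $G_b(\all,T)$. Finally, $G_b(S,T)\to G_b(\all,T)$ is a principal bundle with group $\prod_{a\notin S}\T_a$.

(ii) Write $\xi_\nu=\xi+\eta_\nu+\epsilon_\nu$ with $\eta_\nu\in V_S$ and $\epsilon_\nu\to0$. Let $a_\nu\in T_\nu$ tend to $a\in T$. Choose a path $\xi(\theta)$ over $I_a$ with $\xi(0)\in\hat V_a^\perp$ and $\xi(1)=\xi$. The path $\xi(\theta)+\eta_\nu+\theta\epsilon_\nu$ joins $\hat V_a^\perp\subset\hat V_{a_\nu}^\perp$ to $\xi_\nu$. It converges uniformly to $\xi(\theta)$ modulo $V_b$. Since $I$ is open, it eventually lies over $I_{a_\nu}$.
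\end{proof}

For $y\in A_b$ put
\[
S(y)=\{a:y\notin I_a\},\qquad T(y)=\{a:y\in I_a\}.
\]
Let $X_y$ be the set of principal points of $G_b(S(y),T(y))$ over $y$. It is a torsor under $\prod_{a\in T(y)}\T_a$. Let $X$ be the union of the $X_y$, with projections $p:X\to A$ and $f:X\to B$. If $p(x_\nu)\to y$, then eventually $T(p(x_\nu))\supset T(y)|_{b_\nu}$. So $x_\nu$ has a projection $\bar x_\nu\in G_{b_\nu}(S(y)|_{b_\nu},T(y)|_{b_\nu})$.

\begin{prop}\label{topology}
There is a compact metrisable topology on $X$ in which $x_\nu\to x$ if and only if $p(x_\nu)\to p(x)$ and $\bar x_\nu$ approaches $x$.
\end{prop}

\begin{proof}
Let $y\in A_b$, let $T\subset T(y)$, and let $S$ be the complement of $T$. Choose a representative of the principal lift of $y$ to $G_b(\all,T)$, and a small ball $D$ about its class in $E_b/V_b$. Let $O\subset A$ be the open set of points that lie over a small chart at $b$ and have a representative in $D$. By Lemma \ref{principal}(ii), we may assume that all these representatives are principal for $T|_{b'}$.

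If $x\in p^{-1}(O)$ lies over $b'$, its projection to $G_{b'}(S|_{b'},T|_{b'})$ therefore has a representative in $D$. As $D$ is small, the class of this representative
\[
\kappa(x)\in E_b/\big((\Lambda_b\cap V_b)+V_S\big)
\]
is well defined. Give $X$ the coarsest topology for which $p$ and all the maps $\kappa$ are continuous.

If $x_\nu\to x$, then the map $\kappa$ with $y=p(x)$ and $T=T(y)$ shows that $\bar x_\nu$ approaches $x$. Conversely, suppose that the stated condition holds, and let $\kappa$ be any of the maps defined near $x$. The condition passes to the projections that define $\kappa$. By (\ref{congruent}) we may use the representative of $x$ that lies in $D$, so $\kappa(x_\nu)\to\kappa(x)$.

Any net has a subnet with $p(x_\nu)\to y$. For $T=T(y)$, the target of $\kappa$ fibres over $E_b/V_b$ with compact fibre $\prod_{a\in T}\T_a$. So a further subnet converges to a point of $X_y$, and $X$ is compact. The map $\kappa$ with $T=\{a\}$ detects the $\T_{a'}$-coordinate over a neighbourhood of $(a,y)$ in $I$. Countably many such neighbourhoods cover $I$. After multiplication by cutoff functions on $A$, we obtain countably many continuous functions that, together with $p$, separate points. Thus $X$ is Hausdorff and metrisable.
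\end{proof}

\begin{defn}\label{fibration}
A \emph{semistable torus fibration} with lattice $\Lambda$ is a map $f:X\to B$ obtained in this way, for any choice of $E$, $s$ and $I$. Its \emph{Euler vector} is $[F]\in H^2(B,\cL)$.
\end{defn}

Over $B_0$ this is the torus bundle with monodromy $\Lambda$ and transition functions $s$. If $s=0$, the zero section extends over $B$.

\subsection{Examples}

\begin{example}\label{Gross}
Let $B$ be an oriented $3$-manifold, $\Delta$ a trivalent graph, and $n=3$. Assume that the monodromy about each edge is $1+v\otimes w$, with $v,w$ primitive and $\pair wv=0$. At each vertex the three monodromies are to have one of two forms:
\begin{itemize}
\item[($+$)] $1+v_i\otimes w$, where $v_1,v_2$ is a basis of $\ker w$ and $v_1+v_2+v_3=0$;
\item[($-$)] $1+v\otimes w_i$, where $w_1,w_2$ is a basis of $v^\perp$ and $w_1+w_2+w_3=0$.
\end{itemize}
Then $\Lambda$ is semistable with $\tilde\Delta=\Delta$, where $M_a$ and $\hat M_a$ are generated by the vectors and covectors displayed. Duality exchanges the two kinds of vertex.

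Let the complement of $I_a$ be $\{\pair w\xi\equiv1/2\}$ over edges and positive vertices. At a negative vertex use the coordinates $y_i=\pair{w_i}{\xi}$, and take the figure eight $\{y_1\equiv1/2\}\cup\{y_2\equiv1/2\}$. To keep the complement of $I$ closed, replace the circle over the third leg, at parameter $\tau\in(0,1]$ from the vertex, by
\[
y_1+y_2=\tau/2+(1-\tau)(1-|y_1-y_2|),\qquad |y_1-y_2|\le1.
\]
This circle is isotopic to the core and disjoint from it, so we have a system of tubes.

Over a chart $U$ at $b\in\Delta$ the torus $\T_a$ acts on $X$, with orbit space $U\times A_b$. At an edge or a negative vertex, $\T_a$ is a circle. It has fixed points over a cylinder or a pair of pants in the $5$-manifold $U\times A_b$, and acts freely elsewhere. On a linking $2$-sphere the principal sheets trivialise the circle bundle over two hemispheres. The transition function is $u$ modulo integers, with $u$ as in (\ref{nearby}), so it has degree $\pm1$. Hence $X$ is locally $\C^2\times\R^2$ with the Hopf action.

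At a positive vertex $\T_a$ is a $2$-torus, and it acts freely off a trivalent graph in the $4$-manifold $U\times A_b$. On a punctured neighbourhood of the fixed point, the computation just made shows that $X$ is locally isomorphic over the orbit space to $\C^3\setminus0$, with the action of the diagonal torus of $SU(3)$. Local automorphisms lift to a fine sheaf of $\R^2$-valued functions. The obstruction to a global isomorphism thus lies in $H^2(S^3,\Z^2)=0$, and the isomorphism extends over the fixed point.

So $X$ is a closed oriented $6$-manifold, whose local models are those of \cite[Sect 2]{Gro01} at edges and at the two kinds of trivalent vertex. The quadrivalent vertices that Gross also allows are not treated here.
\end{example}

\begin{example}\label{GS}
Let $B$ be an oriented integral affine manifold with simple singularities \cite[Sect 1.5]{GroSie06}, and let $\Lambda$ be its system of integral tangent vectors. We recall the relevant structure. The discriminant is a union of pieces $\Delta_{\omega\rho}$, indexed by an edge $\omega$ of a codimension one cell $\rho$. Local monodromy is generated by the transformations $1+\kappa_{\omega\rho}\,d_\omega\otimes\check d_\rho$ for the pieces through the point. Here $d_\omega$ is a primitive tangent vector, $\check d_\rho$ is a primitive conormal vector, and $\kappa_{\omega\rho}\in\{0,1\}$; we discard the pieces with $\kappa_{\omega\rho}=0$.

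For each cell $\tau$, the pairs $\omega\subset\tau\subset\rho$ with $\kappa_{\omega\rho}=1$ form a union of blocks $\Omega_i\times R_i$, with the $\Omega_i$ disjoint and the $R_i$ disjoint. Suppose that the simplices in \cite[Def 1.60]{GroSie06} are standard. Then the lattices generated by $\{d_\omega:\omega\in\Omega_i\}$ are independent and their sum is saturated, and likewise for the $\check d_\rho$.

Form $\tilde\Delta$ from the disjoint union of the pieces, gluing $\Delta_{\omega\rho}$ to $\Delta_{\omega'\rho'}$ along their intersection when $\kappa_{\omega\rho'}=1$. Let $M_a$ and $\hat M_a$ be generated by the $d_\omega$ and the $\check d_\rho$ of the pieces through $a$. Conditions (S2) and (S3) are immediate. At a point inside the barycentric simplex $\tau_0\subset\dots\subset\tau_r$, the pieces that occur have $\omega\subset\tau_0$ and $\rho\supset\tau_r$. So the $\check d_\rho$ annihilate the $d_\omega$, and the hypothesis for $\tau_0$ and $\tau_r$ gives (S1).

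Our compactification is close to the one announced by Ruddat and Zharkov \cite{RudZha20}, which is modelled on products of hypersurfaces $z_0\cdots z_k=1+w_1+\dots+w_l$. For $n>3$ we neither use nor prove that $X$ is a manifold, and we do not compare it with an algebraic variety.
\end{example}

% ==========================================================================
\section{Dimensionally Reduced Fluxes}\label{fluxes}

Let $\cA$ be the sheaf on $B$ of functions on $A$ that are locally of the form $\phi\cdot\e\pair{w}{x_\alpha}$, with $\phi$ a section of $\cS$ and $w$ a section of $\hat\cL$. There is an exact sequence
\[
0\to\cS\to\cA\to\hat\cL\to0.
\]
The \v Cech complex of $\cA$ is the analogue, for singular fibrations, of the first two columns of the complex in \cite{BCR}.

\begin{prop}\label{ChernWeil}
We have $R^1f_*\Z=\hat\cL$. Pullback to $X$ gives a surjection $H^2(B,\cA)\to\mathcal F^2H^3(X,\Z)$, and the image in $H^2(B,\hat\cL)$ of a lift of $H$ is a leading term of $H$.
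\end{prop}

\begin{proof}
The fibres of $p$ are connected, so $X_b=f^{-1}(b)$ is connected. The torus $\T_a$ acts on $X_b$. It has a fixed point, because $\hat V_a\ne0$ forces $I_a\ne A_b$. Thus a class in $H^1(X_b,\Z)$ vanishes on every $\T_a$-orbit, and hence on every fibre of $p$. The Leray sequence of $p$ now gives $H^1(X_b,\Z)=H^1(A_b,\Z)=\hat\cL_b$.

The complex $\e:\cR\to\cA$, in degrees $0$ and $1$, has cohomology sheaves $\Z$ and $\hat\cL$. Pullback maps it to $Rf_*(\cR_X\to\cS_X)\simeq Rf_*\Z$. By the first paragraph this identifies it with the truncation $\tau_{\le1}Rf_*\Z$. Its hypercohomology in degree three is $H^2(B,\cA)$, since $\cR$ is fine. Finally, $\mathcal F^2H^3(X,\Z)$ is by definition the image of $H^3(B,\tau_{\le1}Rf_*\Z)$, and leading terms are given by the map to $H^2(B,R^1f_*\Z)$.
\end{proof}

After refining the cover, we may therefore represent any $H\in\mathcal F^2H^3(X,\Z)$ by a cocycle on $A$ of the form
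\begin{equation}\label{g}
g_{\alpha\beta\gamma}(x)=\phi_{\alpha\beta\gamma}\,\e\pair{\hat F_{\alpha\beta\gamma}}{x_\gamma}.
\end{equation}
The cocycle condition says that $\check\partial\hat F=0$ and
\begin{equation}\label{phi}
(\check\partial\phi)_{\alpha\beta\gamma\delta}=\e\pair{\hat F_{\alpha\beta\gamma}}{s_{\gamma\delta}}.
\end{equation}

\begin{defn}\label{dual}
Choose a $1$-cochain $\hat s$ in $\hat\cL_\cR$ with $\check\partial\hat s=\hat F$. Let $\hat X\to\hat A\to B$ be constructed from $\hat\Lambda$, $E^*$, $\hat s$ and any system of tubes. Put
\begin{equation}\label{ghat}
\hat\phi_{\alpha\beta\gamma}=\phi_{\alpha\beta\gamma}\,\e\big(\pair{\hat s_{\beta\gamma}}{s_{\alpha\beta}}-\pair{\hat F_{\alpha\beta\gamma}}{s_{\alpha\gamma}}\big),
\qquad
\hat g_{\alpha\beta\gamma}(\hat x)=\hat\phi_{\alpha\beta\gamma}\,\e\pair{\hat x_\gamma}{F_{\alpha\beta\gamma}}.
\end{equation}
The \emph{T-dual} of $(X,g)$ is $(\hat X,\hat g)$, and $\hat H$ is the class of $\hat g$ on $\hat X$.
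\end{defn}

\begin{lemma}\label{involution}
The cochain $\hat g$ is a cocycle. Applying \emph{(\ref{ghat})} twice changes $g$ by a coboundary.
\end{lemma}

\begin{proof}
Write $0,1,2,3$ for the indices, and put $\psi_{012}=\pair{\hat s_{12}}{s_{01}}-\pair{\hat F_{012}}{s_{02}}$. Using $\check\partial\hat s=\hat F$ and $\check\partial\hat F=0$, we find
\[
(\check\partial\psi)_{0123}=\pair{\hat s_{23}}{F_{012}}-\pair{\hat F_{123}}{F_{013}}+\pair{\hat F_{012}}{F_{023}-s_{23}}.
\]
Since $\hat F$ pairs integrally with $F$, equation (\ref{phi}) gives $(\check\partial\hat\phi)_{0123}=\e\pair{\hat s_{23}}{F_{012}}$. This is the cocycle condition for $\hat g$.

Put $k_{01}=\pair{\hat s_{01}}{s_{01}}$. Expanding the identity
\[
\pair{\hat s_{01}+\hat s_{12}}{s_{01}+s_{12}}=\pair{\hat s_{02}+\hat F_{012}}{s_{02}+F_{012}}
\]
shows that two applications of (\ref{ghat}) multiply $\phi$ by $\e(-\check\partial k)$.
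\end{proof}

% ==========================================================================
\section{Duality for Continuous Families of Groups}\label{groups}

In this section only, $E\to Z$ is any oriented vector bundle of rank $n$, and $N\subset E$ is a continuous family of closed subgroups. The quotients $E_z/N_z$ need not be compact or of constant dimension.

Let $s$ and $\hat s$ be $1$-cochains of continuous sections of $E$ and $E^*$ on a cover $\{W_\alpha\}$. Assume that $F=\check\partial s$ lies in $N$, that $\hat F=\check\partial\hat s$ lies in $N^\perp$, and that $\phi$ satisfies (\ref{phi}). Glue the restrictions of $E/N$ by $x_\alpha=x_\beta+s_{\alpha\beta}$ to form a space $Y$. Form $\hat Y$ in the same way from $E^*/N^\perp$ and $\hat s$. Formulas (\ref{g}) and (\ref{ghat}) define cocycles $g$ on $Y$ and $\hat g$ on $\hat Y$.

The next result is an explicit case of the theory of \cite{RaeWil88}. The groupoid computation is similar to those in \cite{Dae09}.

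\begin{prop}\label{crossed}
The bundle $E$ acts on $CT(Y,g)$, and the crossed product is $C_0(Z)$-linearly Morita equivalent to $CT(\hat Y,\hat g)$. Consequently
\[
K^*(Y,g)\cong K^{*+n}\big(\hat Y,[\hat g]+W_3(E)\big),
\]
naturally for open and closed subsets of $Z$.
\end{prop}

\begin{proof}
For $\xi\in E_z$ put
\[
(\xi\cdot a)_{\alpha\beta}(x)=\e\pair{\hat s_{\alpha\beta}}{\xi}\,a_{\alpha\beta}(x+\xi).
\]
This is an action by automorphisms, because $g_{\alpha\beta\gamma}(x+\xi)=g_{\alpha\beta\gamma}(x)\,\e\pair{\hat F_{\alpha\beta\gamma}}{\xi}$. The crossed product is a twisted groupoid C*-algebra. The units of the groupoid are the pairs $(\alpha,x)$ with $x$ over $W_\alpha$. There is an arrow $(\alpha,x,\xi,\beta)$ from $(\beta,x+\xi)$ to $(\alpha,x)$. On the pair $(\alpha,x,\xi,\beta)$, $(\beta,x+\xi,\xi',\gamma)$ the twisting cocycle has the value
\[
g_{\alpha\beta\gamma}(x)\,\e\pair{\hat s_{\beta\gamma}}{\xi}.
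\]

The units with $x_\alpha=0$ form a closed set that meets every orbit. The range map is open on the arrows with source in this set, since $E\to E/N$ is open. By Renault's equivalence theorem \cite{Ren87}, restricting the twisted groupoid to these units gives a Morita equivalent algebra.

An arrow of the restricted groupoid has $\xi=s_{\alpha\beta}+h$ with $h\in N$, and we denote it by $(\alpha,h,\beta)$. The product is
\[
(\alpha,h,\beta)(\beta,h',\gamma)=(\alpha,h+h'+F_{\alpha\beta\gamma},\gamma).
\]
When $x_\alpha=0$ we have $x_\gamma=-s_{\alpha\gamma}$. So the cocycle on this pair is $\hat\phi_{\alpha\beta\gamma}\,\e\pair{\hat s_{\beta\gamma}}{h}$.

For a compactly supported continuous function $a$ on the restricted groupoid, define
\[
\Phi(a)_{\alpha\beta}(\hat x)=\int_{N_z}a(\alpha,h,\beta)\,\e\pair{\hat x_\beta}{h}\,dh .
\]
Since $\hat x_\beta=\hat x_\gamma+\hat s_{\beta\gamma}$, we obtain
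\begin{align*}
\Phi(a*b)_{\alpha\gamma}(\hat x)
&=\sum_\beta\iint a(\alpha,h,\beta)\,b(\beta,h',\gamma)\,\hat\phi_{\alpha\beta\gamma}\,
\e\big(\pair{\hat s_{\beta\gamma}}{h}+\pair{\hat x_\gamma}{h+h'+F_{\alpha\beta\gamma}}\big)\,dh\,dh'\\
&=\sum_\beta\Phi(a)_{\alpha\beta}(\hat x)\,\Phi(b)_{\beta\gamma}(\hat x)\,\hat g_{\alpha\beta\gamma}(\hat x).
\end{align*}
The same computation for an arrow and its inverse shows that $\Phi$ preserves adjoints. On the diagonal corners $\Phi$ is the isomorphism (\ref{Fourier}). By the C*-identity it is then isometric on every matrix entry, and it has dense range in each entry by (\ref{Fourier}) over $W_\alpha\cap W_\beta$. So it extends to an isomorphism onto $CT(\hat Y,\hat g)$.

For the last statement, tensor over $C_0(Z)$ with a continuous trace algebra of class $W_3(E)$, on which $E$ acts trivially. Then apply Lemma \ref{Thom}, using $2W_3(E)=0$.
\end{proof}

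% ==========================================================================
\section{Unfolding the Singular Fibres}\label{unfolding}

We return to a semistable torus fibration $X\to A\to B$. We shall construct a space $Y$ of the kind considered in Section \ref{groups}, and compare its K-theory with that of $X$.

\subsection{The Family of Groups}

Cover $\tilde\Delta$ by $m$ open sets that each inject into $B$, and let $\rho_1,\dots,\rho_m$ be a subordinate partition of unity. For $t\in\R^m$ and a branch $a$, put $t_a=\sum_i\rho_i(a)t_i$. Distinct branches at one point give linear forms in disjoint sets of variables, so these forms are linearly independent. Their independence and their continuity in $a$ are all that we shall use.

Put $Z=B\times\R^m$. For $z=(b,t)$ define
\[
S_z=\{a:t_a\le0\},\qquad T_z=\{a:t_a\ge0\},\qquad N_z=N_b(S_z,T_z),\qquad G_z=G_b(S_z,T_z).
\]
For $z'=(b',t')$ near $z$ we have $S_{z'}\subset S_z|_{b'}$ and $T_{z'}\subset T_z|_{b'}$, so Definition \ref{approach} applies to the $G_z$. The family $N_z$ is in general not continuous. We correct this by adding trivial summands to $E$.

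Take the data of Lemma \ref{generators}. Let $\psi_i\ge0$ be continuous, compactly supported in $U_i$, and equal to $1$ on the image of $K_i$. Let $Z_i$ be the closed set of points $z$ such that $S_z$ meets $K_i$, and put
\[
\lambda_i(z)=\psi_i(b)/\operatorname{dist}(z,Z_i)\in[0,\infty].
\]
Define $\mu_j$ in the same way from $\hat K_j$ and $T_z$. These functions are continuous, and
\begin{equation}\label{spans}
V_{S_z}=\operatorname{span}\{v_i:\lambda_i(z)=\infty\},\qquad
\hat V_{T_z}=\operatorname{span}\{w_j:\mu_j(z)=\infty\}.
\end{equation}
Let $\lambda_i^\circ$ and $\mu_j^\circ$ be the functions obtained by replacing the value $\infty$ with $0$. On $Z$ consider the bundle $E'=E\oplus\R^k\oplus\R^l$ and the fibrewise surjections
\[
\Theta_z:E'_z\to E_b\oplus\R^l,\qquad
\Theta_z(\xi,r,q)=\Big(\xi+\sum_i\lambda_i^\circ r_iv_i,\ \big(q_j-\mu_j^\circ\pair{w_j}{\xi}\big)_j\Big).
\]
Terms with zero coefficient are omitted, so the formula is defined everywhere. Put
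\[
N'_z=\Theta_z^{-1}(N_z\times0).
\]
Since $\pair{w_j}{v_i}=0$, the elements of $N'_z$ are
\begin{equation}\label{param}
\Big(h-\sum_i\lambda_i^\circ r_iv_i,\ r,\ \big(\mu_j^\circ\pair{w_j}{h}\big)_j\Big),\qquad h\in N_z,\ r\in\R^k.
\end{equation}
The summand $\R^k$ rotates a circle faster and faster as that circle is about to collapse. The summand $\R^l$ sends a period to infinity as that period is about to disappear.

\begin{lemma}\label{selfdual}
The annihilator of $N'_z$ is the group produced by the same construction from $\hat\Lambda$ and the forms $-t_a$, with the roles of $(v_i,\lambda_i)$ and $(w_j,\mu_j)$ exchanged.
\end{lemma}

\begin{proof}
A vector $(\chi,\hat r,\hat q)$ pairs integrally with all the elements (\ref{param}) if and only if
\[
\hat r_i=\lambda_i^\circ\pair{\chi}{v_i}\mbox{ for all }i,\qquad
\chi+\sum_j\mu_j^\circ\hat q_jw_j\in N_z^\perp .
\]
By (\ref{annihilator}), $N_z^\perp=\hat N_b(T_z,S_z)$.
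\end{proof}

In the next three lemmas $z_\nu\to z=(b,t)$ is a sequence, and we work in a chart at $b$.

\begin{lemma}\label{fast}
Let $\eta_\nu$ be any sequence in $V_{S_z}$. Let $r\in\R^k$ be supported on the indices with $\lambda_i(z)=\infty$. Then there are $r_\nu\to r$ such that $(\eta_\nu,r_\nu,0)\in N'_{z_\nu}$ for large $\nu$.
\end{lemma}

\begin{proof}
By (\ref{spans}) we can write $\eta_\nu=\sum c_{\nu i}v_i$, summing over those indices. Let $r_\nu$ be supported on the same indices. If $\lambda_i(z_\nu)=\infty$, take $r_{\nu i}=r_i$. Otherwise choose $r_{\nu i}$ within $1/\lambda_i(z_\nu)$ of $r_i$ so that $c_{\nu i}+\lambda_i(z_\nu)r_{\nu i}$ is an integer. We have $\R v_i\subset N_{z_\nu}$ in the first case and $\Z v_i\subset N_{z_\nu}$ in the second. Also $\pair{w_j}{\eta_\nu}=0$. Hence $\Theta_{z_\nu}(\eta_\nu,r_\nu,0)\in N_{z_\nu}\times0$.
\end{proof}

\begin{lemma}\label{continuous}
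The family $N'$ is continuous.
\end{lemma}

\begin{proof}
Consider the element (\ref{param}) of $N'_z$. Write $r=r'+r''$, where $r''$ is the part supported on the indices with $\lambda_i(z)=\infty$. By (\ref{congruent}) there are $h_\nu\in N_{z_\nu}$ with $h-h_\nu\in V_{S_z}$. Take the element of $N'_{z_\nu}$ with parameters $(h_\nu,r')$. Add to it the element given by Lemma \ref{fast} for $h-h_\nu$ and $r''$. The sum is
\[
\Big(h-\sum_i\lambda_i^\circ(z_\nu)r'_iv_i,\ r'+r''_\nu,\ \big(\mu_j^\circ(z_\nu)\pair{w_j}{h}\big)_j\Big).
\]
If $\mu_j(z)=\infty$, then $w_j\in\hat V_{T_z}$ and $\pair{w_j}{h}=0$. So the sum converges to the given element.

By Lemma \ref{selfdual}, the annihilators have the same approximation property. A limit of elements of the $N'_{z_\nu}$ therefore pairs integrally with $(N'_z)^\perp$, and so lies in $N'_z$. Thus $N'$ is closed.
\end{proof}

For a section $\xi$ of $\cL_\cR$ and a section $\chi$ of $\hat\cL_\cR$, put
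\[
\xi'=\big(\xi,\,0,\,(\mu_j^\circ\pair{w_j}{\xi})_j\big),\qquad
\chi'=\big(\chi,\,(\lambda_i^\circ\pair{\chi}{v_i})_i,\,0\big).
\]
If $\mu_j(z)=\infty$, then $w_j$ annihilates $\cL_b$, so $\pair{w_j}{\xi}$ vanishes near $b$. Hence $\xi'$ is continuous, and so is $\chi'$. If $\xi$ is a section of $\cL$, then $\xi'$ lies in $N'$, and similarly for $\chi$. We also have
\begin{equation}\label{compatible}
\Theta(\xi')=(\xi,0),\qquad \pair{\chi'}{\xi'}=\pair\chi\xi,\qquad
\pair{\chi'}{\zeta}=\pair{(\chi,0)}{\Theta(\zeta)}\quad(\zeta\in E').
\end{equation}

Let $Y$ be the space glued from $E'/N'$ by the cochain $s'$, as in Section \ref{groups}. The map $\Theta_z$ identifies the fibre $Y_z$ with $G_z\times\R^l$. Let $\pi$ denote the projection to $G_z$. Its fibres are the orbits of the free translation action of the summand $\R^l$.

\begin{lemma}\label{limits}
If $y_\nu\to y$ in $Y$, then $\pi(y_\nu)$ approaches $\pi(y)$. Conversely, if $x_\nu\in G_{z_\nu}$ approaches $x\in G_z$, then there are lifts of the $x_\nu$ that converge in $Y$ to a lift of $x$.
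\end{lemma}

\begin{proof}
Since $E'\to E'/N'$ is open, the $y_\nu$ have lifts $(\xi_\nu,r_\nu,q_\nu)$ that converge to a lift of $y$. Then $\pi(y_\nu)$ is represented by $\xi_\nu+\sum_i\lambda_i^\circ(z_\nu)r_{\nu i}v_i$. The terms with $\lambda_i(z)=\infty$ lie in $V_{S_z}$, and the others converge.

For the converse, take representatives with $\xi_\nu+\eta_\nu\to\xi$, where $\eta_\nu\in V_{S_z}$. Lemma \ref{fast} gives $r_\nu\to0$ such that $(\xi_\nu+\eta_\nu,r_\nu,0)$ lies over $x_\nu$.
\end{proof}

In particular, the projections $G_z\to A_b$ define a continuous $\R^l$-invariant map $Y\to A$.

\subsection{Comparison With the Fibration}

Let $Y^\circ\subset Y$ be the set of points $y$ such that $\pi(y)$ is principal. It is open, by Lemmas \ref{principal}(ii) and \ref{limits}.

\begin{lemma}\label{proper}
The action of $\R^l$ on $Y^\circ$ is proper.
\end{lemma}

\begin{proof}
Suppose that $y_\nu\to y$ and $y_\nu+q_\nu\to\tilde y$ in $Y^\circ$, over $z_\nu\to z$. We must show that $q_\nu$ is bounded. Choose convergent lifts of both sequences to $E'$, and let $(\xi_\nu,r_\nu,q'_\nu)\to(\xi,r,q')$ be their difference. Then $(\xi_\nu,r_\nu,q'_\nu-q_\nu)\in N'_{z_\nu}$. By (\ref{param}),
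\[
(q'_\nu-q_\nu)_j=\mu_j^\circ(z_\nu)\pair{w_j}{\xi_\nu},\qquad\pair{w_j}{\xi_\nu}\in\Z .
\]
This coordinate is bounded if $\mu_j(z)<\infty$.

Suppose that $\mu_j(z)=\infty$, so that $w_j\in\hat V_{T_z}$. The points $\pi(y)$ and $\pi(\tilde y)$ are principal and have the same image in $A$. By Lemma \ref{principal}(i) they have the same image in $G_b(\all,T_z)$, and therefore $\pair{w_j}{\xi}=0$. The integers $\pair{w_j}{\xi_\nu}$ tend to zero, so they eventually vanish.
\end{proof}

It follows that $Q=Y^\circ/\R^l$ is locally compact Hausdorff, and that $Y^\circ\to Q$ is a principal $\R^l$-bundle. Such a bundle is trivial. As a set, $Q$ consists of the principal points of the $G_z$. Put
\[
\Omega=\{(y,t)\in A\times\R^m:\ t_a<0\mbox{ for all }a\in S(y)\},
\]
and let $\Gamma\subset X\times\R^m$ be its preimage. These sets are open, because $I$ is open and $\tilde\Delta$ is compact.

If $(x,t)\in\Gamma$, with $y=p(x)$ and $z=(f(x),t)$, then $S(y)\subset S_z$ and $T(y)\supset T_z$. Projecting $x$ to $G_z$ therefore defines a map $\varpi:\Gamma\to Q$ over $\Omega$. It is surjective by Lemma \ref{principal}(i).

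\begin{lemma}\label{collapse}
The map $\varpi$ is continuous and proper.
\end{lemma}

\begin{proof}
Let $(x_\nu,t_\nu)\to(x,t)$ in $\Gamma$, and put $y=p(x)$. Since $t_a<0$ for $a\in S(y)$, eventually $S(y)|_{b_\nu}\subset S_{z_\nu}$ and $T(y)|_{b_\nu}\supset T_{z_\nu}$. So $\varpi(x_\nu,t_\nu)$ is a projection of the point $\bar x_\nu$ of Proposition \ref{topology}. It has representatives that converge to a representative of $x$ modulo $V_{S(y)}\subset V_{S_z}$. By Lemma \ref{limits} it converges to $\varpi(x,t)$ in $Q$.

The composite $\Gamma\to Q\to\Omega$ is proper because $X$ is compact. Since $Q$ is Hausdorff, $\varpi$ is proper.
\end{proof}

\begin{prop}\label{comparison}
For every twist $g$ on $A$ there is an isomorphism
\[
K^*(X,g)\cong K^{*+m+l}(Y,g).
\]
The same holds, naturally, over every open subset of $B$.
\end{prop}

\begin{proof}
We have maps of spaces over $A$,
\[
X\times\R^m\ \supset\ \Gamma\ \stackrel{\varpi}{\longrightarrow}\ Q,\qquad
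Q\times\R^l\cong Y^\circ\ \subset\ Y.
\]
By Bott periodicity it suffices to check the hypothesis of Lemma \ref{fibrewise} for the two inclusions and for $\varpi$.

For the first inclusion we take fibres over $X$. We obtain the inclusion of a nonempty convex open set in $\R^m$, which is an isomorphism on $H^*_c$.

For the second we take fibres over $Z$. By Lemma \ref{principal}(i), $Y^\circ_z\subset Y_z$ is an open embedding of orientable manifolds and a homotopy equivalence. It is an isomorphism on $H^*_c$ by Poincar\'e duality.

For $\varpi$ we take the fibre over $y\in A_b$. Choose linear coordinates on $\R^m$ that include the $t_a$ for the branches at $b$. Then
\[
\Gamma_y\cong\R^d\times\prod_{a\in S(y)}(-\infty,0)\times\prod_{a\in T(y)}(\T_a\times\R)
\]
for some $d$. By Lemmas \ref{principal}(i) and \ref{collapse}, $Q_y$ is the quotient in which $\T_a$ is collapsed to a point wherever $t_a\le0$. So $\Gamma_y\to Q_y$ is the product of an identity map with one collapsing map for each $a\in T(y)$. Each collapsing map is a homeomorphism over $t_a>0$. On the complementary closed set it is the projection $\T_a\times(-\infty,0]\to(-\infty,0]$, and both of these spaces have zero cohomology with compact supports. Hence each factor is an isomorphism on $H_c^*$, and the K\"unneth theorem completes the proof.
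\end{proof}

% ==========================================================================
\section{The Isomorphism in Twisted K-Theory}

\begin{proof}[Proof of Theorem \ref{main}]
Represent $H$ by a cocycle (\ref{g}), and let $(\hat X,\hat H)$ be as in Definition \ref{dual}. Statement (1) follows from Proposition \ref{ChernWeil} and Lemma \ref{involution}, where we use the original $s$ and $I$ when dualising a second time.

By Lemma \ref{continuous} and (\ref{compatible}), the data $(E',N',s',\hat s',\phi)$ on $Z=B\times\R^m$ satisfy the hypotheses of Section \ref{groups}. The first space they define is $Y$. By Lemma \ref{selfdual}, the second is the space $\hat Y$ that Section \ref{unfolding} associates to $\hat X$, with the forms $-t_a$ and with $k$ and $l$ exchanged. By (\ref{compatible}) and its dual, the two cocycles are the pullbacks of $g$ from $A$ and of $\hat g$ from $\hat A$.

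Write $\hat H'=\hat H+W_3(E)$, and note that $W_3(E')=W_3(E)$. Applying Propositions \ref{comparison}, \ref{crossed} and \ref{comparison} in turn gives
\[
K^*(X,H)\cong K^{*+m+l}(Y,g)\cong K^{*+m+l+(n+k+l)}(\hat Y,\hat H')\cong K^{*+n+2l}(\hat X,\hat H').
\]
Each step holds naturally over open subsets of $B$. Bott periodicity now gives (2).

Over an open set $U\subset B_0$ there are no branches. There $\Gamma=Q=f^{-1}U\times\R^m$ and $Y^\circ=Y$, and the functions $\lambda_i,\mu_j$ are finite. Multiply these functions by a parameter $\theta\in[0,1]$. The maps $\Theta$ identify the resulting families with $Q\times\R^l\times[0,1]$ and $\hat Q\times\R^k\times[0,1]$. By the naturality in Proposition \ref{crossed}, the isomorphism is independent of $\theta$. At $\theta=0$ the summand $\R^k$ acts trivially and $\R^l$ acts by translation on its own factor. These summands contribute only Bott isomorphisms, and what remains is the isomorphism for the action of $E$ on $CT(f^{-1}U,g)$. This proves (3).
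\end{proof}

\begin{proof}[Proof of Corollary \ref{threefolds}]
The two fibrations are those with $s=0$ and $\hat s=0$. Take $\phi=1$, so that $\hat\phi=1$ and both fluxes vanish. Since $H^3(B,\Z)=\Z$, we have $W_3(E)=0$. The proof of Theorem \ref{main} allows any tubes on either side, so it gives the first assertion.

Suppose that $H_1(X,\Z)=0$. Then $H^1(X,\Z)=H^5(X,\Z)=0$, and the groups in degrees $0$, $2$ and $6$ are torsion free. The only possible differential in the Atiyah--Hirzebruch spectral sequence goes from degree $3$ to degree $6$, and it vanishes because its image is torsion. Thus $K^1(X)=H^3(X,\Z)$, and $\Tors K^0(X)$ embeds in $\Tors H^4(X,\Z)$. The same holds for $\hat X$. We obtain injections
\[
\Tors H^3(X,\Z)\to\Tors H^4(\hat X,\Z),\qquad \Tors H^3(\hat X,\Z)\to\Tors H^4(X,\Z).
\]
On each manifold the torsion groups in degrees $3$ and $4$ are Pontryagin dual, by Poincar\'e duality. Comparing orders shows that both injections are isomorphisms.
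\end{proof}

% ==========================================================================
\end{document}
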